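\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\epsilon}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\Ex}{\mathbf{Ex}\,}

\begin{document}

\title{The Onset of Dominance in Preferential Attachment\\ Is a First-Order Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grow a network by giving each new vertex $m$ edges, whose other ends are chosen with probability proportional to the $p$-th power of the degree. The network is scale-free when $p=1$, while for $p>1$ a single vertex eventually takes over.

We determine when and how the takeover happens in the limit $p\downarrow 1$. The network keeps the Barab\'asi--Albert degree distribution until its size $n$ is of order $\exp(c_*/(p-1))$, where $c_*=1.5936\ldots$ solves $1-e^{-c}=c/2$. It then changes discontinuously. The oldest vertices capture about $74.5\%$ of all edges, and the exponent of the degree distribution jumps from $3$ to about $5.92$. The captured edges are divided according to a random Gibbs measure at inverse temperature $n^{p-1}$, which gradually concentrates on the winner. We find the limit law of the transition time and the shape of the transition, and our formula for the shares holds uniformly in $n$. The same transition occurs for a general class of weakly superlinear feedback functions, at a point given by an equal-area rule.
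\end{abstract}

\section{Introduction}\label{sec:intro}

Fix positive integers $m$ and $b$ and a positive \emph{feedback function} $f$. We study a balls-in-bins process in which the number of bins grows. It starts with one bin, which holds $b$ balls. Further balls are thrown one at a time. If the open bins hold $k_1,\dots,k_n$ balls, the next ball lands in bin $v$ with probability
\begin{equation}\label{eq:rule}
\frac{f(k_v)}{f(k_1)+\dots+f(k_n)}.
\end{equation}
After every $m$ throws a new bin is opened, with $b$ balls already in it. We write $D_v(n)$ for the \emph{load} of bin $v$, that is, its number of balls, at the moment when bin $n$ opens.

For $b=m$ this is the preferential attachment network, with multiple edges allowed. Bins are vertices, loads are degrees, and each group of $m$ throws chooses the neighbors of the next vertex. The choice $f(k)=k$ gives the model of Barab\'asi and Albert \cite{BA}. Its degrees follow a power law with exponent $3$ \cite{BRST}, and $D_v(n)/\sqrt n$ converges to a positive random variable $\xi_v$ \cite{Mori,PRR}. Krapivsky, Redner and Leyvraz \cite{KRL} predicted that any superlinear power destroys this picture. Oliveira and Spencer proved this for trees.

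\begin{theorem}[From \cite{OS}]\label{thm:OS}
Let $m=b=1$ and $f(k)=k^p$ with $p>1$. Almost surely, exactly one bin receives infinitely many balls.
\end{theorem}

Later work describes the degree counts in this regime \cite{Athreya,SV}, the limiting tree for more general rules \cite{IL}, and conditions under which one vertex keeps the largest degree forever \cite{Galashin,BB,Iyer}. These results fix $f$ and let $n\to\infty$. They do not say how large the network must be before its limiting behavior can be seen.

Oliveira \cite{Oliveira} studied that question for the process with two bins. This process had been proposed by Drinea, Frieze and Mitzenmacher \cite{DFM}, partly as a simple substitute for the network. He showed that the probability of having no clear leader after $n$ balls decays only like $n^{1-p}$, and that a clear leader is very unlikely to be caught. Gottfried and Grosskinsky \cite{GG} extended his tail estimate for the losing bin to any fixed number of bins.

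In the network itself the question is more pressing, because weakly superlinear rules have been used to model networks that look scale-free \cite{ZM}. Krapivsky and Krioukov \cite{KK} argued, from rate equations and simulations, that such models have a very long pre-asymptotic regime. Oliveira and Spencer \cite{OS} asked what the tree looks like at large finite sizes, and how it crosses over to the linear case. To our knowledge, no rigorous result says how long the scale-free appearance lasts or how it ends.

We answer both questions in the limit $p\downarrow1$. The summary below is for $b=m$ and $f(k)=k^p$. Put $\lambda=n^{p-1}$ and $c=\log\lambda$. Let $c_*=1.5936\ldots$ be the positive root of $1-e^{-c}=c/2$, and let $\lambda_*=e^{c_*}=4.9215\ldots$.

\begin{enumerate}
\item \emph{The scale-free phase.} If $1<\lambda<\lambda_*$, the degree distribution converges to that of the Barab\'asi--Albert model. The largest degree is $n^{\vartheta+o(1)}$, where $\vartheta=-c^{-1}\log(1-c/2)<1$. This is proved in Section~\ref{sec:before}.

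\item \emph{The transition.} If $\lambda>\lambda_*$, the fractions of edges held by the vertices $v=1,2,\dots$ converge jointly in distribution to
\begin{equation}\label{eq:gibbs}
\frac{\lambda-2}{\lambda-1}\cdot\frac{\xi_v^{\lambda}}{\sum_u\xi_u^{\lambda}},
\end{equation}
and the degree distribution has exponent $1+\lambda$. At $\lambda_*$, the total share of the hubs therefore jumps from $0$ to about $0.745$, and the exponent jumps from $3$ to about $5.92$. The change takes place at sizes of order $X\exp(c_*/(p-1))$, where $X$ is an explicit function of the $\xi_v$, and it follows an explicit curve. This is our main result, Theorem~\ref{thm:main} in Section~\ref{sec:transition}.

\item \emph{The winner.} In Section~\ref{sec:winner} we show that this description is valid simultaneously for all larger $n$. Thus the vertex that finally dominates is the one with the largest $\xi_v$.
\end{enumerate}

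In short, \emph{the winner is chosen at the very beginning, but dominance appears only after an exponentially long delay, and then it appears abruptly}. The reason is a race between two populations. The old hubs grow slowly at first and speed up, while the mass of young vertices grows at a constant rate. By the time the hubs match that rate, they are exponentially far behind. When they finally catch up, they are growing much faster than everything else. No such jump occurs with a fixed number of bins, and we have not seen it predicted for the network. Items 1 and 2 are proved for all $m$ and $b$ and for a general class of feedback functions.

Our main tool is the exponential embedding of Athreya and Karlin \cite{AK} and of Rubin (see \cite{Davis}). It was applied to growing trees in \cite{OS,RTV} and to graphs with several edges per vertex in \cite{AGS}. The usual limit theorems for branching processes do not apply here, since for $f(k)=k^p$ there is no Malthusian parameter. We use instead a convexity estimate, which shows that only the oldest and the youngest bins matter, together with an approximate martingale that follows the young bins up to the transition.

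Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:embed} describes the embedding. Section~\ref{sec:technical} contains our assumptions on $f$ and the basic estimates. The three sections after it prove items 1--3, and Section~\ref{sec:last} collects remarks and open problems.

\section{Preliminaries}\label{sec:prelim}

\emph{Asymptotics.} Our feedback functions depend on a parameter $\eps>0$, which is $p-1$ for powers. Limits are taken as $\eps\to0$ unless we say otherwise. The letter $C$ and the symbol $O(\cdot)$ involve deterministic constants that do not depend on $\eps$ or on time. We write $o_P(1)$ for a quantity that tends to $0$ in probability, and $O_P(1)$ for one that is tight as $\eps\to0$. A random quantity $Q_{\eps,T}$ is \emph{negligible as $T\to\infty$} if
\[
\lim_{T\to\infty}\limsup_{\eps\to0}\Pr(|Q_{\eps,T}|>\delta)=0\qquad\text{for every }\delta>0.
\]

\emph{Balls-in-bins.} We set $D_v(n)=0$ for $v>n$, and
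\[
r=1+\frac bm .
\]
The standard network has $r=2$.

\medskip
\emph{Power laws.} For $\lambda>1$ and $k\ge b$ define
\[
q_k(\lambda)=\prod_{j=b}^{k-1}\frac{j}{j+\lambda}.
\]
This is of order $k^{-\lambda}$, so it is the tail of a power law with exponent $1+\lambda$. Since $kq_k-(k+1)q_{k+1}=(\lambda-1)q_{k+1}$, we have
\begin{equation}\label{eq:qsum}
\sum_{k>b}q_k(\lambda)=\frac{b}{\lambda-1},\qquad\text{and in particular}\qquad\sum_{k>b}q_k(r)=m.
\end{equation}

\section{The exponential embedding}\label{sec:embed}

\subsection{Definition and key properties}

Let $E(v,j)$, for $v\ge1$ and $j\ge b$, be independent exponential random variables of mean $1$. Let $Y_v(a)$, $a\ge0$, be the birth process that starts at $b$ and reaches $k$ at time
\[
h_v(k)=\sum_{j=b}^{k-1}\frac{E(v,j)}{f(j)}.
\]
Bin $v$ opens at a time $\tau_v$. Its load at time $t$ is $K_v(t)=Y_v(t-\tau_v)$ for $t\ge\tau_v$, and $0$ before. We take $\tau_1=0$, and $\tau_{v+1}$ is the time of the $mv$-th jump in the open bins. By lack of memory, the successive jumps obey the rule \eqref{eq:rule}. We may therefore take $D_v(n)=K_v(\tau_n)$.

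Let $N(t)$ be the number of open bins and $B(t)$ the number of balls thrown by time $t$. Put
\[
L(t)=\sum_vK_v(t),\qquad Z(t)=\sum_vf(K_v(t)),\qquad M(t)=b+rB(t),
\]
where the sums are over open bins. Then $B$ jumps at rate $Z$. Since $N=1+\lfloor B/m\rfloor$ and $L=bN+B$,
\begin{equation}\label{eq:counts}
N\le L\le M<L+b,\qquad M=mrN+O(1).
\end{equation}

The time $\tau_v$ depends only on the variables $E(u,j)$ with $u<v$, so it is independent of $Y_v$. Hence, for every non-negative functional $F$,
\begin{equation}\label{eq:campbell}
\Ex\sum_vF(\tau_v,Y_v)=\int_{[0,\infty)}\Ex F(s,Y_1)\;d\,\Ex N(s),
\end{equation}
provided $\Ex N(s)$ is finite for all $s$. The measure on the right includes a unit mass at $0$.

We use the same variables $E(v,j)$ for every feedback function. All statements about convergence in probability refer to this coupling. The time of each throw is a continuous function of finitely many holding times, so it converges whenever $f$ converges pointwise to a positive limit.

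\subsection{The linear case}

A superscript $0$ refers to the feedback $f(k)=k$. The following facts are standard.

\begin{lemma}\label{lem:linear}
Almost surely, the limits
\[
W_v=\lim_{a\to\infty}e^{-a}Y^0_v(a),\qquad A=\lim_{t\to\infty}e^{-rt}N^0(t),\qquad\xi_v=\lim_{n\to\infty}n^{-1/r}D_v^0(n)
\]
exist in $(0,\infty)$. With $\omega_v=W_ve^{-\tau_v^0}$, we have $\xi_v=A^{-1/r}\omega_v$. The functions
\[
S(\lambda)=\sum_v\xi_v^\lambda,\qquad\Omega(\lambda)=\sum_v\omega_v^\lambda=A^{\lambda/r}S(\lambda)
\]
are finite and smooth for $\lambda>r$, and $\max_v\xi_v$ is attained at a unique index $v_*$.
\end{lemma}

\begin{proof}
Each $Y_v^0$ is a Yule process, so the $W_v$ exist and are independent Gamma$(b)$ variables. After $i$ throws the total rate is a deterministic number $ri+O(1)$. The waiting times between throws are thus independent, with means $1/(ri)+O(i^{-2})$ and summable variances. It follows that $\tau_n^0-r^{-1}\log n$ has a finite limit, which gives $A$ and $\xi_v$. Since $W_v\le\log^2v$ for large $v$, the sequence $v^{1/r}\omega_v/\log^2v$ is eventually bounded. This gives the claims about $S$ and $\Omega$. For $u<v$, the variable $W_v$ has a density and is independent of $(\omega_u,\tau_v^0)$, so there are no ties.
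\end{proof}

\section{Assumptions on feedback functions and a first-moment bound}\label{sec:technical}

This section introduces the feedback functions we allow. It then shows that a single bin follows a deterministic curve, and bounds the expected size of the whole system.

\subsection{Valid profiles}

\begin{definition}\label{def:valid}
A \emph{valid profile} is a non-decreasing $C^2$ function $\rho:[0,\infty)\to[1,\infty)$ with $\rho(0)=1$ and $\sup\rho>r$. Its feedback functions are
\[
f(k)=k\,\rho(\eps\log k),\qquad\eps>0.
\]
\end{definition}

The main example is $\rho(u)=e^u$, which gives $f(k)=k^{1+\eps}$. The profile $(1+u)^a$, $a>0$, gives $k(1+\eps\log k)^a$. The profile $e^{u^2}$ gives $k^{1+\eps^2\log k}$, the form of feedback used in the Internet model of \cite{ZM}.

The function $c\mapsto\int_0^c(1/\rho(u)-1/r)\,du$ is concave, has positive slope at $0$, and tends to $-\infty$. It therefore has one positive zero $c_*$, at which its slope is negative. We define the critical constants by this \emph{equal-area rule}:
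\begin{equation}\label{eq:area}
\int_0^{c_*}\frac{du}{\rho(u)}=\frac{c_*}{r},\qquad\lambda_*=\rho(c_*)>r,\qquad n_*=e^{c_*/\eps},\qquad t_*=\frac{c_*}{r\eps}.
\end{equation}

Let $G$ be the inverse of $c\mapsto\int_0^cdu/\rho(u)$. We set $G(s)=s$ for $s<0$, and $G=+\infty$ beyond the range of the integral. Then $G$ is convex and $G'=\rho(G)$ for $s\ge0$. Put
\[
y(t)=e^{G(\eps t)/\eps},\qquad\ell(t)=\frac{y'(t)}{y(t)}=G'(\eps t),\qquad w(t)=\max\{e^{rt},y(t)\}.
\]
For $t\ge0$ the function $y$ solves $y'=f(y)$ with $y(0)=1$, and it describes the growth of a hub. The function $e^{rt}$ describes the growth of the young bins. The two curves cross at $t_*$, where both equal $n_*$. Thus $w(t)=e^{rt}$ on $[0,t_*]$ and $w(t)=y(t)$ afterwards.

\subsection{A single bin}

The next lemma is a version, uniform in $\eps$, of the concentration of arrival times used in \cite{Oliveira}.

\begin{lemma}\label{lem:bin}
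Let $\rho$ be a valid profile.
\begin{enumerate}
\item[(a)] There is a variable $\chi_v\ge0$, determined by $Y_v$, such that $Y_v(a)\le y(a+\chi_v)$ for all $a\ge0$ and $\Pr(\chi_v>x)\le Ce^{-x^2/C}$ for all $x\ge0$.
\item[(b)] Fix $v$ and let $a_\eps\to\infty$. Uniformly over all $a\ge a_\eps$ with $Y_v(a)<\infty$,
\[
y^{-1}(Y_v(a))=a+\log W_v+o_P(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $y^{-1}(k)=\int_1^kdx/f(x)$. Write $y^{-1}(k)-h_v(k)=d(k)+\mathcal M(k)$, where
\[
d(k)=\int_1^k\frac{dx}{f(x)}-\sum_{j=b}^{k-1}\frac1{f(j)},\qquad\mathcal M(k)=\sum_{j=b}^{k-1}\frac{1-E(v,j)}{f(j)}.
\]
The function $f$ is increasing and $f(k)\ge k$. So $d$ is non-increasing, $d(b)\le\log b$, and $d$ varies by at most $1/k$ after $k$. If $Y_v(a)=k$, then $h_v(k)\le a<h_v(k+1)$, and hence
\begin{equation}\label{eq:sandwich}
d(k+1)+\mathcal M(k+1)-\frac1k\le y^{-1}(k)-a\le d(k)+\mathcal M(k).
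\end{equation}

For (a), take $\chi_v=\log b+\sup_k\mathcal M(k)$. For $s\ge0$ we have $\Ex e^{s(1-E(v,j))}=e^s/(1+s)\le e^{s^2/2}$. Also $\sum_jf(j)^{-2}\le2$. Doob's inequality gives $\Pr(\sup\mathcal M>x)\le e^{-x^2/4}$.

For (b), Kolmogorov's inequality shows that the oscillation of $d+\mathcal M$ after $k_0$ tends to $0$ in probability as $k_0\to\infty$, uniformly in $\eps$. For fixed $k_0$, its value at $k_0$ converges to $\log k_0-h_v^0(k_0)$ as $\eps\to0$. This in turn tends to $\log W_v$ as $k_0\to\infty$. Finally, $Y_v(a_\eps)\ge k_0$ with probability tending to $1$. Now apply \eqref{eq:sandwich}.
\end{proof}

\subsection{Only old and young bins matter}

Until Section~\ref{sec:winner} we consider only sizes $n\le e^{C_0/\eps}$, where $C_0>c_*$ is fixed and arbitrary. For small $\eps$, the process up to that size uses only the values of $\rho$ on $[0,C_0+1]$. We therefore \emph{truncate} $\rho$: we replace it by a valid profile that agrees with it on that interval and is eventually constant. Let $\Lambda=\sup\rho$, and define $t_1$ by $G(\eps t_1)=C_0+1$. Constants may now depend on $C_0$.

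After truncation $Z\le\Lambda M$, so the process does not explode and $M(t)$ has all moments. Moreover,
\begin{equation}\label{eq:slopes}
1\le\ell\le\Lambda,\qquad|\ell(t)-\ell(s)|\le C\eps|t-s|.
\end{equation}
Combining this with Lemma~\ref{lem:bin}(b) and $\tau_v\to\tau_v^0$, we find that for fixed $v$ and any $a_\eps\to\infty$,
\begin{equation}\label{eq:hub}
K_v(t)=(1+o_P(1))\,\omega_v^{\ell(t)}\,y(t)\qquad\text{uniformly in }t\ge a_\eps.
\end{equation}

We expect about $w(s)$ bins to open near time $s$, each with load about $y(t-s)$ at time $t$. The next lemma says that this product is significant only when $s$ is close to $0$ or to $t$.

\begin{lemma}\label{lem:convex}
There is $\eta\in(0,1)$ such that, with $\pi(t)=e^{-\eta(t_*-t)^+}$,
\[
y(t-s)\,w(s)\le w(t)\left(e^{-\eta(t-s)}+\pi(t)e^{-\eta s}\right)\qquad(0\le s\le t\le t_1).
\]
\end{lemma}

\begin{proof}
Let $s_*=\eps t_*=c_*/r$. The convex function $G(x)-rx$ vanishes at $0$ and $s_*$ and is negative in between. On that interval it is therefore at most $-\eta\min\{x,s_*-x\}$. Taking $x=\eps(t-s)$ proves the lemma for $t\le t_*$.

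For $t\ge t_*$, put $\sigma=\eps t$, which lies in a compact interval independent of $\eps$. The function
\[
g(x)=G(\sigma-x)+\max\{rx,G(x)\}
\]
is convex on $[0,\sigma]$ and equals $G(\sigma)$ at both ends. Since $G'(0)=1<r\le G(\sigma)/\sigma$, the function $G$ is not linear on $[0,\sigma]$, and so $G(\sigma/2)<G(\sigma)/2$. Also $r\sigma/2\le G(\sigma)/2$. Hence $g(\sigma/2)<G(\sigma)$, and by compactness the gap is bounded below uniformly in $\sigma$. Convexity now gives $g(x)\le G(\sigma)-\eta\min\{x,\sigma-x\}$, after decreasing $\eta$. Take $x=\eps s$.
\end{proof}

The departure from linear feedback is measured by
\[
R_i(t)=\sum_vK_v(t)\,\bigl(\eps\log(eK_v(t))\bigr)^i\qquad(i=1,2).
\]
Both sums are non-decreasing in $t$. Since $\rho(u)-1\le Cu$ and $u\le\delta+u^2/\delta$, we have
\begin{equation}\label{eq:R}
0\le Z-L\le CR_1,\qquad R_1\le\delta L+R_2/\delta\quad(\delta>0).
\end{equation}
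These inequalities hold term by term, so they also hold for any subset of the bins.

\begin{lemma}\label{lem:moment}
For small $\eps$, all $t\le t_1$ and $i=1,2$,
\[
\Ex M(t)\le Cw(t),\qquad\Ex R_i(t)\le Cw(t)\,(\eps^i+\pi(t)).
\]
\end{lemma}

\begin{proof}
Let $\mu(t)=\Ex M(t)$ and $H(t)=\sup_{s\le t}\mu(s)/w(s)$, which is finite. Lemma~\ref{lem:bin}(a) and \eqref{eq:slopes} give $Y_v(a)\le e^{\Lambda\chi_v}y(a)$ and $\log Y_v(a)\le\Lambda(a+\chi_v)$. Hence
\[
\Ex\bigl[Y_v(a)\log^i(eY_v(a))\bigr]\le C(1+a)^iy(a).
\]
We apply \eqref{eq:campbell}, split $[0,t]$ into unit intervals, and use Lemma~\ref{lem:convex}. The result is
\begin{equation}\label{eq:sum}
\Ex R_i(t)\le Cw(t)\sum_{j=0}^{\lfloor t\rfloor}H\bigl((j+1)\wedge t\bigr)\,\eps^i(1+t-j)^i\left(e^{-\eta(t-j)}+\pi(t)e^{-\eta j}\right),
\end{equation}
where term $j$ bounds the contribution of the bins opened in $[j,j+1)$. Since $\eps(1+t)\le C$,
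\begin{equation}\label{eq:RH}
\Ex R_i(t)\le CH(t)\,w(t)\,(\eps^i+\pi(t)).
\end{equation}
It remains to prove that $H(t_1)\le C$. By \eqref{eq:counts} and \eqref{eq:R},
\[
\mu'=r\,\Ex Z\le r\mu+C\,\Ex R_1.
\]
For $t\le t_*$ this and \eqref{eq:RH} give $H(t)\le b+C\int_0^tH(s)(\eps+\pi(s))\,ds$. As $\int_0^{t_*}(\eps+\pi)\le C$, Gronwall's inequality yields $H(t_*)\le C$.

For $t\ge t_*$ we return to \eqref{eq:sum} with $i=1$. The terms with $j+1\le t_*$ add up to at most $C$. The others add up to at most $CH(t_1)(\eps+e^{-\eta t_*})\le C\eps H(t_1)$. Therefore
\[
\mu(t)\le e^{r(t-t_*)}\mu(t_*)+C(1+\eps H(t_1))\int_{t_*}^te^{r(t-s)}y(s)\,ds.
\]
After $t_*$ we have $\ell\ge\lambda_*>r$, so the right side is at most $C(1+\eps H(t_1))y(t)$. Thus $H(t_1)\le C+C\eps H(t_1)$, which gives the bound for small $\eps$.
\end{proof}

For the bins opened by time $t_1$, define
\[
\Gamma_v=\frac{e^{\Lambda\chi_v-\eta\tau_v}}{w(\tau_v)},\qquad\Xi_k=\sup_{v>k}e^{\Lambda\chi_v-\tau_v}.
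\]

\begin{corollary}\label{cor:tails}
We have $\Xi_0=O_P(1)$, and both $\Xi_k$ and $\sum_{v>k}\Gamma_v$ are negligible as $k\to\infty$. For all $t\le t_1$,
\begin{align}
K_v(t)&\le\Xi_k\,y(t)&&\text{if }v>k,\label{eq:max}\\
K_v(t)\le y(t-\tau_v+\chi_v)&\le2\,\Gamma_v\,w(t)&&\text{if }\tau_v\le t/2.\label{eq:old}
\end{align}
\end{corollary}

\begin{proof}
By \eqref{eq:slopes}, $y(t-\tau_v+\chi_v)\le e^{\Lambda\chi_v}y(t-\tau_v)$. Then \eqref{eq:max} follows from $\ell\ge1$, and \eqref{eq:old} from Lemma~\ref{lem:convex}. By \eqref{eq:campbell}, Lemma~\ref{lem:moment} and $w(s)\le e^{\Lambda s}$,
\[
\Ex\sum_{s\le\tau_v\le t_1}\Gamma_v\le Ce^{-\eta s},\qquad\Ex\sum_{s\le\tau_v\le t_1}e^{(\Lambda+1)(\Lambda\chi_v-\tau_v)}\le Ce^{-s}.
\]
Finally, $\Pr(\tau_{k+1}<s)\le Ce^{\Lambda s}/k$. Choose first $s$ and then $k$ large.
\end{proof}

\section{The scale-free phase}\label{sec:before}

Our first result shows that, below the critical size, the nonlinearity changes the size of the hubs but not the distribution of loads.

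\begin{theorem}\label{thm:before}
Let $\rho$ be a valid profile, let $0<c<c_*$, and put $n=\lfloor e^{c/\eps}\rfloor$. Then $G(c/r)<c$ and
\[
\log\max_vD_v(n)=\frac{G(c/r)}{\eps}+O_P(1).
\]
For each $k\ge b$, the fraction of bins with load at least $k$ converges in probability to $q_k(r)$.
\end{theorem}

For powers, $G(s)=-\log(1-s)$, which gives item 1 of the Introduction.

The scale-free phase lasts for a time of order $1/\eps$. To locate its end up to a factor $1+o(1)$ in $n$, we need the growth rate of $N$ up to an error $o(\eps)$. Define
\begin{equation}\label{eq:alpha}
\beta=\rho'(0),\qquad\gamma=\frac rm\sum_{j\ge b}q_{j+1}(r)\log j,\qquad\alpha=r+\eps\beta\gamma.
\end{equation}
Note that $\alpha\ge r$.

\begin{proposition}\label{prop:before}
The quantity $\sup_{T\le t\le t_*-T}|e^{-\alpha t}N(t)-A|$ is negligible as $T\to\infty$.
\end{proposition}

\begin{proof}
We build a first-order substitute for the reproductive value of a branching process. Write $q_k=q_k(r)$ and
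\[
V(k)=\frac1{q_k}\sum_{j\ge k}q_{j+1}(r\log j-\gamma),\qquad\Delta V(k)=V(k+1)-V(k).
\]
By \eqref{eq:qsum} and \eqref{eq:alpha}, $V(b)=0$. Since $q_k/q_{k+1}=(k+r)/k$,
\begin{equation}\label{eq:poisson}
k\,\Delta V(k)+rk\log k=rV(k)+\gamma k.
\end{equation}
As $q_k$ is of order $k^{-r}$ and $r>1$, we have $|V(k)|\le Ck\log(ek)$. Then \eqref{eq:poisson} gives $|\Delta V(k)|\le C\log(ek)$.

Let
\[
U(t)=M(t)+\eps\beta\sum_vV(K_v(t)).
\]
Opening a bin does not change $U$, because $V(b)=0$. A bin of load $k$ changes $U$ by $r+\eps\beta\Delta V(k)$ at rate $f(k)$. Using $\rho(u)=1+\beta u+O(u^2)$ and \eqref{eq:poisson}, we get
\[
f(k)\bigl(r+\eps\beta\Delta V(k)\bigr)=\alpha\bigl(k+\eps\beta V(k)\bigr)+O\bigl(\eps^2k\log^2(ek)\bigr).
\]
So $U$ has drift $\alpha U+O(1+R_2)$. The predictable quadratic variation of its martingale part grows at rate $O(M+R_2)$. By Lemma~\ref{lem:moment},
\begin{align*}
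\int_T^{t_*-T}e^{-\alpha t}\,\Ex[1+R_2(t)]\,dt&\le C(\eps+e^{-\eta T}),\\
\int_T^{t_*-T}e^{-2\alpha t}\,\Ex[M(t)+R_2(t)]\,dt&\le Ce^{-rT}.
\end{align*}
With Doob's inequality, these bounds show that the oscillation of $e^{-\alpha t}U(t)$ on $[T,t_*-T]$ is negligible as $T\to\infty$. For fixed $T$, $e^{-\alpha T}U(T)\to e^{-rT}M^0(T)$ almost surely as $\eps\to0$. This limit tends to $mrA$ as $T\to\infty$.

It remains to replace $U$ by $M$. By \eqref{eq:R}, $|U-M|\le CR_1\le C\delta M+CR_2/\delta$ for every $\delta>0$. Since $R_2$ is non-decreasing,
\[
\Ex\sup_{t\le t_*-T}e^{-rt}R_2(t)\le C\sum_{0\le j\le t_*-T+1}e^{-rj}\,\Ex R_2(j)\le C(\eps+e^{-\eta T}).
\]
As $\delta$ is arbitrary, $\sup_{T\le t\le t_*-T}|e^{-\alpha t}M(t)-mrA|$ is negligible. Now use \eqref{eq:counts}.
\end{proof}

The next lemma converts a growth rate into a distribution of loads. We use it on both sides of the transition.

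\begin{lemma}\label{lem:ages}
Let $\lambda>1$ and $n=n(\eps)\to\infty$. Suppose that $N(\tau_n-a)/n\to e^{-\lambda a}$ in probability for each fixed $a>0$. Then the fraction of bins with $D_v(n)\ge k$ converges in probability to $q_k(\lambda)$.
\end{lemma}

\begin{proof}
The hypothesis implies that $\tau_n-\tau_{\lceil xn\rceil}\to\lambda^{-1}\log(1/x)$ in probability for each $x\in(0,1]$. We have $D_v(n)\ge k$ exactly when $h_v(k)\le\tau_n-\tau_v$. The variables $h_v(k)$ are independent and identically distributed, and their law converges to that of $h_1^0(k)$.

Divide $\{1,\dots,n\}$ into a fixed number of nearly equal blocks of consecutive indices, and discard the first and the last. With probability tending to $1$, the ages $\tau_n-\tau_v$ in each remaining block lie between two deterministic numbers, as close as we like to the limits at the ends of the block. Apply the law of large numbers to these upper and lower bounds, and then let the number of blocks grow. The fraction converges to
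\[
\int_0^1\Pr\bigl(h_1^0(k)\le\lambda^{-1}\log(1/x)\bigr)\,dx=\Ex e^{-\lambda h_1^0(k)}=q_k(\lambda).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:before}]
We have $G(c/r)<c$ because $0<c/r<\eps t_*$. By Proposition~\ref{prop:before}, $\tau_n=c/(r\eps)+O_P(1)$, and the hypothesis of Lemma~\ref{lem:ages} holds with $\lambda=r$. By \eqref{eq:hub} with $v=1$ and \eqref{eq:max} with $k=0$, we have $\log\max_vD_v(n)=\log y(\tau_n)+O_P(1)$. The theorem follows from \eqref{eq:slopes}.
\end{proof}

\section{The transition}\label{sec:transition}

We now come to the main result. Its statement needs some notation. Put
\[
\theta(\lambda)=\frac{\lambda-r}{\lambda-1},\qquad\kappa=e^{\beta\gamma c_*/r},\qquad\lambda_n=\rho\bigl(\max\{c_*,\eps\log n\}\bigr).
\]

\begin{definition}
The \emph{onset factor} is the random variable
\[
X=\left(\frac{m\,\theta(\lambda_*)\,\kappa^{\lambda_*/r}}{S(\lambda_*)}\right)^{r/(\lambda_*-r)}.
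\]
The \emph{transition curve} is the increasing bijection $\psi:(0,\infty)\to(0,1)$ defined by
\[
\frac{\psi(x)}{(1-\psi(x))^{\lambda_*/r}}=x^{\lambda_*/r-1}.
\]
\end{definition}

Neither $X$ nor $\psi$ depends on $\eps$.

\begin{theorem}\label{thm:main}
Let $\rho$ be a valid profile and $C_0>c_*$. Let $n_0=n_0(\eps)$ tend to infinity, however slowly. Then
\begin{equation}\label{eq:main}
\sup_{n_0\le n\le e^{C_0/\eps}}\ \sup_{v\ge1}\ \left|\frac{D_v(n)}{mn}-\psi\!\left(\frac{n}{Xn_*}\right)\theta(\lambda_n)\,\frac{\xi_v^{\lambda_n}}{S(\lambda_n)}\right|\longrightarrow0
\end{equation}
in probability.
\end{theorem}

The rise from $0$ to $\theta(\lambda_*)$ thus takes place while $n/n_*$ is of order $1$. On the natural scale $\eps\log n$ it is a jump.

\begin{corollary}\label{cor:after}
Let $c>c_*$, $\lambda=\rho(c)$ and $n=\lfloor e^{c/\eps}\rfloor$. Then
\[
\sup_v\left|\frac{D_v(n)}{mn}-\theta(\lambda)\frac{\xi_v^\lambda}{S(\lambda)}\right|\longrightarrow0
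\]
in probability. For each $k\ge b$, the fraction of bins with load at least $k$ converges in probability to $q_k(\lambda)$.
\end{corollary}

\begin{remark}
By \eqref{eq:qsum}, the bins of bounded load receive a fraction $b/(m(\lambda-1))=1-\theta(\lambda)$ of the thrown balls. The two parts of the corollary therefore account for all the balls.
\end{remark}

Both statements follow from a description of the process in continuous time.

\begin{proposition}\label{prop:after}
Fix $T>0$. Uniformly in $t\in[t_*-T,t_1]$,
\begin{align}
\sup_v\bigl|K_v(t)/y(t)-\omega_v^{\ell(t)}\bigr|&=o_P(1),\label{eq:loads}\\
N(t)&=\kappa Ae^{rt}+\left(\frac{\Omega(\ell(t))}{m\,\theta(\ell(t))}+o_P(1)\right)y(t).\label{eq:size}
\end{align}
\end{proposition}

\begin{proof}
Take $T'>T$, and put $t_0=t_*-T'$ and $I=[t_0,t_1]$. Until the last step $T'$ is fixed, and constants may depend on it. For small $\eps$ we have, on $I$,
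\[
w\le Cy,\qquad\ell-r\ge\eta':=(\lambda_*-r)/2.
\]
The sum $\sum_{v>k}\omega_v^{\lambda}$ tends to $0$ as $k\to\infty$, uniformly in $\lambda\in[r+\eta',\Lambda]$. Hence \eqref{eq:loads} follows from \eqref{eq:hub} for $v\le k$ and from \eqref{eq:max} for $v>k$.

\medskip
\emph{The total rate.} We estimate $Z-L=\sum_v(f(K_v)-K_v)$ by dividing the bins into three groups.

Each of the first $k$ bins contributes $(\ell-1+o_P(1))\,\omega_v^\ell\,y$, by \eqref{eq:hub}.

The other bins with $\tau_v\le t/2$ contribute at most $Cy\sum_{v>k}\Gamma_v$, by \eqref{eq:old}. The last sum is negligible as $k\to\infty$.

For the bins with $\tau_v>t/2$, let $R_2'(t)$ be their contribution to $R_2(t)$. Only the terms $j>t/2-1$ of \eqref{eq:sum} are involved, so
\[
\Ex R_2'(t)\le Cw(t)(\eps^2+e^{-\eta t/2})\le C\eps^2y(t).
\]
We apply \eqref{eq:R} to these bins with $\delta=\eps^{1/2}$.

Adding the three groups gives, uniformly on $I$,
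\begin{equation}\label{eq:rate}
\frac{Z-M}{y}=(\ell-1)\,\Omega(\ell)+o_P(1)+O\left(\eps^{1/2}\frac My+\eps^{-1/2}\frac{R_2'}{y}\right).
\end{equation}
Since $I$ has length $O(1/\eps)$, the integral of $\eps^{-1/2}R_2'/y$ over $I$ has expectation $O(\eps^{1/2})$.

\medskip
\emph{Solving for $M$.} The process $M$ jumps by $r$ at rate $Z$. Therefore
\[
d\left(\frac My\right)=-(\ell-r)\frac My\,dt+r\,\frac{Z-M}{y}\,dt+d\mathcal N,
\]
where $\mathcal N$ is a martingale with $\mathcal N(t_0)=0$. Its variance is at most $C\int_Iw/y^2$, which tends to $0$. So $\sup_I|\mathcal N|=o_P(1)$. For $s\le t$ in $I$, let
\[
J(s,t)=e^{r(t-s)}\frac{y(s)}{y(t)}=\exp\left(-\int_s^t(\ell-r)\right)\le e^{-\eta'(t-s)}.
\]
This function is increasing in $s$, so integration by parts gives $|\int_{t_0}^tJ(s,t)\,d\mathcal N(s)|\le2\sup_I|\mathcal N|$. Variation of constants and \eqref{eq:rate} now yield, uniformly on $I$,
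\begin{align*}
\frac{M(t)}{y(t)}={}&\frac{e^{rt}}{y(t)}\,e^{-rt_0}M(t_0)+r\int_{t_0}^tJ(s,t)\,(\ell(s)-1)\,\Omega(\ell(s))\,ds\\
&+o_P(1)+O\Bigl(\eps^{1/2}\sup_I\frac My\Bigr).
\end{align*}
The first two terms are $O_P(1)$, uniformly on $I$. Taking the supremum shows that $\sup_IM/y=O_P(1)$, so the last term is also $o_P(1)$.

Put $\Theta(s)=\Omega(\ell(s))/\theta(\ell(s))$. The integrand above equals $\Theta(s)\,\partial_sJ(s,t)$. By \eqref{eq:slopes} and Lemma~\ref{lem:linear}, $\sup_I|\Theta'|=\eps\,O_P(1)$. Integrating by parts once more, we obtain
\[
\frac{M(t)}{y(t)}=\frac{e^{rt}}{y(t)}\,e^{-rt_0}M(t_0)+r\Theta(t)-r\Theta(t_0)J(t_0,t)+o_P(1).
\]

\medskip
\emph{Letting $T'\to\infty$.} Restrict to $t\ge t_*-T$. There $e^{rt}/y(t)$ is bounded by a constant that depends on $T$ but not on $T'$, and $J(t_0,t)\le e^{-\eta'(T'-T)}$. As $\eps\to0$, $\Theta(t_0)\to\Omega(\lambda_*)/\theta(\lambda_*)$ and $e^{(\alpha-r)t_0}\to\kappa$. By Proposition~\ref{prop:before}, $e^{-rt_0}M(t_0)-mr\kappa A$ is negligible as $T'\to\infty$. Together with \eqref{eq:counts}, this proves \eqref{eq:size}.
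\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:size}, $N(t_1)>e^{C_0/\eps}$ with probability tending to $1$. For fixed $T$ we also have $\tau_{n_0}\ge T$ with probability tending to $1$. We may thus assume that $t=\tau_n$ lies in $[T,t_1]$.

Suppose first that $t\le t_*-T$. Lemma~\ref{lem:convex} with $s=0$ gives $y(t)\le2e^{-\eta T}e^{rt}$. By \eqref{eq:max} and Proposition~\ref{prop:before}, the supremum of $\max_vD_v(n)/n$ over this range is negligible as $T\to\infty$. So is the supremum of $\psi(n/(Xn_*))$, because $N(t_*-T)/n_*$ is negligible.

Suppose now that $t\ge t_*-T$. Then \eqref{eq:size} gives $\log n=\log y(t)+O_P(1)$, and so $\ell(t)=\lambda_n+o_P(1)$. Dividing \eqref{eq:loads} by \eqref{eq:size} gives, uniformly in $n$ and $v$,
\[
\frac{D_v(n)}{mn}=z(t)\,\theta(\lambda_n)\frac{\xi_v^{\lambda_n}}{S(\lambda_n)}+o_P(1),\qquad z(t)=\frac{\Theta(t)\,y(t)}{m\kappa Ae^{rt}+\Theta(t)\,y(t)}.
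\]
It remains to compare $z(t)$ with $\psi(n/(Xn_*))$.

For $|t-t_*|\le T$, put $\sigma=A^{1/r}e^{t-t_*}$. By \eqref{eq:slopes}, $y(t)=(1+o(1))\,n_*e^{\lambda_*(t-t_*)}$. With $x=n/n_*$ and $z=z(t)$, equation \eqref{eq:size} therefore says that, up to factors $1+o_P(1)$,
\[
(1-z)\,x=\kappa\sigma^r,\qquad z\,x=\frac{S(\lambda_*)}{m\,\theta(\lambda_*)}\,\sigma^{\lambda_*}.
\]
Eliminating $\sigma$ gives
\[
\frac{z}{(1-z)^{\lambda_*/r}}=(1+o_P(1))\left(\frac xX\right)^{\lambda_*/r-1},
\]
and hence $z=\psi(x/X)+o_P(1)$.

For $t\ge t_*+T$ we have $e^{rt}/y(t)\le e^{-(\lambda_*-r)T}$, and $n\ge N(t_*+T)\ge(\kappa Ae^{rT}+o_P(1))\,n_*$. The suprema of $1-z(t)$ and of $1-\psi(n/(Xn_*))$ over this range are thus negligible as $T\to\infty$. The three ranges together prove \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:after}]
Take $C_0>c$. The first claim follows from \eqref{eq:main}, since $n/n_*\to\infty$. By \eqref{eq:size}, $\ell(\tau_n)\to\lambda$ in probability, and near $\tau_n$ the term $\kappa Ae^{rt}$ is of smaller order than $y(t)$. Hence $N(\tau_n-a)/n\to e^{-\lambda a}$ in probability, and Lemma~\ref{lem:ages} applies.
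\end{proof}

\section{The winner}\label{sec:winner}

For powers we can remove the upper limit on $n$. This connects the transition with the final regime in which one bin dominates. Recall that $v_*$ is the index that maximizes $\xi_v$.

\begin{theorem}\label{thm:winner}
Let $f(k)=k^{1+\eps}$. For every $\delta>0$ there is a constant $C$ such that, for all small $\eps$,
\[
\Pr\left(D_{v_*}(n)\ge(1-\delta)mn\ \text{ for all }n\ge e^{C/\eps}\right)\ge1-\delta.
\]
Consequently, \eqref{eq:main} holds with the supremum taken over all $n\ge n_0$.
\end{theorem}

\begin{proof}
The second claim follows from the first and Theorem~\ref{thm:main}, because $\theta(\lambda)\xi_{v_*}^\lambda/S(\lambda)\to1$ as $\lambda\to\infty$.

For the first claim, assume $\delta<1/2$. We choose a small $g>0$, then a large $C_1$, then a large integer $k$, and finally a small $\eps$. An event is called \emph{likely} if its probability can be brought arbitrarily close to $1$ by choices made in this order.

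We now use the untruncated process, for which $y(t)=(1-\eps t)^{-1/\eps}$ on $[0,1/\eps)$. Put $\lambda=e^{C_1}$ and $t_2=(1-1/\lambda)/\eps$, so that $\ell(t_2)=\lambda$. It is likely that the process agrees up to time $t_2$ with its truncation at $C_0=C_1+1$. We let $\chi_v$ be the larger of the two variables that Lemma~\ref{lem:bin} provides for these processes; this does not affect Corollary~\ref{cor:tails}. Write $K_*=K_{v_*}$. By Proposition~\ref{prop:after}, it is likely that
\begin{equation}\label{eq:start}
K_*(t_2)\ge(1-\delta/4)B(t_2),\qquad e^{(C_1-1)/\eps}\le B(t_2)\le e^{(C_1+1)/\eps}.
\end{equation}
Since $\delta$ is arbitrary, it suffices to show that it is likely that $K_*\ge(1-\delta)B$ after every later throw. Call a bin \emph{early} if $\tau_v\le t_2/2$, and \emph{late} otherwise.

\medskip
\emph{Early bins.} It is likely that $v_*\le k$. Put $x_*=\log\omega_{v_*}-g$. For the other early bins, put $x_v=\log\omega_v+g$ if $v\le k$, and $x_v=\chi_v-\tau_v$ if $v>k$. By Lemma~\ref{lem:bin}, it is likely that
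\[
K_*(t)\ge y(t+x_*),\qquad K_v(t)\le y(t+x_v)
\]
for all $t\ge t_2$ before the process explodes. In particular, all throws take place before time $1/\eps-x_*$.

By \eqref{eq:slopes} and \eqref{eq:old},
\[
\sum_{v\ne v_*\text{ early}}\frac{y(t_2+x_v)}{y(t_2+x_*)}\le(1+o_P(1))\left(\sum_{v\ne v_*}\Bigl(\frac{e^{2g}\omega_v}{\omega_{v_*}}\Bigr)^{\lambda}+2e^{-\lambda x_*}\sum_{v>k}\Gamma_v\right).
\]
Here the arguments of $y$ are at most $t_2+O_P(1)$, where truncation has no effect. It is likely that the right side is less than $\delta/4$. In that case $x_v<x_*$ for every term. Since $\log y$ is convex, each ratio $y(t+x_v)/y(t+x_*)$ is then non-increasing in $t$. So the early bins other than $v_*$ have total load at most $\delta K_*(t)/4$ for all $t\ge t_2$.

\medskip
\emph{Late bins.} We claim it is likely that no late bin has load above $4^{1/\eps}$ for as long as $K_*\ge B/2$ continues to hold after $t_2$. Put $n_1=\exp(\eps^{-3/2})$.

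By Lemma~\ref{lem:bin}(a) and a union bound, it is likely that $\chi_v\le0.1/\eps$ for all $v\le n_1$. A late bin has $\tau_v\ge0.4/\eps$. If also $v\le n_1$, its load therefore stays below $y(0.75/\eps)=4^{1/\eps}$.

A bin $v>n_1$ opens after $t_2$, by \eqref{eq:start}. If $K_*\ge B/2$ when it opens, then $K_*(\tau_v)\ge v/4$. The time left until bin $v_*$ explodes is then at most
\[
\sum_{j\ge v/4}\frac{E(v_*,j)}{j^{1+\eps}}\le C\,\bar E\,\frac{v^{-\eps}}{\eps},\qquad\text{where }\ \bar E=\sup_i\frac1i\sum_{b\le j\le i}E(v_*,j)<\infty.
\]
The inequality is summation by parts. For small $\eps$ the bound is at most $v^{-\eps/2}$, for all $v>n_1$. Let $k_0=\lceil8/\eps\rceil$. To make $k_0$ jumps within that time, bin $v$ needs each of its first $k_0$ holding times to be at most $v^{-\eps/2}$. This has probability at most
\[
\bigl(v^{-\eps/2}(b+k_0)^{1+\eps}\bigr)^{k_0}\le v^{-\eps k_0/4}\le v^{-2}.
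\]
The sum over $v>n_1$ tends to $0$, and $b+k_0\le4^{1/\eps}$. This proves the claim.

\medskip
\emph{Counting the balls.} Call throw number $i+1$ \emph{stray} if $i\ge e^{(C_1-1)/\eps}$, some bin has load at least $i/2$ just before the throw, and the ball lands in a bin of load at most $4^{1/\eps}$. Such bins have total weight at most $4L$. The conditional probability of a stray throw is thus at most
\[
\frac{4(b+ri)}{(i/2)^{1+\eps}}\le16(b+r)\,e^{1-C_1}\le\frac\delta8 .
\]
By the Azuma--Hoeffding inequality and a union bound over $i\ge e^{(C_1-1)/\eps}$, it is likely that, for every $i$, at most $\delta i/4$ of the first $i$ throws are stray.

Suppose that all these likely events occur, and consider the first throw after $t_2$ that makes $K_*<(1-\delta)B$. From $t_2$ up to and including this throw, every ball that lands in a late bin is stray. We count the balls missed by $v_*$ before $t_2$, those in other early bins, and the stray ones. This gives
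\[
B-K_*\le\frac\delta4B+\frac\delta4(B+b)+\frac\delta4B<\delta B,
\]
a contradiction.
\end{proof}

\section{Extensions, related results and open problems}\label{sec:last}

\begin{itemize}
\item The jump is caused by the arrival of new bins. Suppose, as in \cite{DFM,Oliveira}, that there is a fixed number of bins, each starting with $b$ balls. Lemma~\ref{lem:bin}(b) shows that after $e^{c/\eps}$ throws the shares converge to $W_v^\lambda/\sum_uW_u^\lambda$, with $\lambda=\rho(c)$. This limit is continuous in $c$.

\item Condensation also occurs in preferential attachment with random fitness. For the bounded fitness distributions studied by Dereich, Mailler and M\"orters \cite{DMM}, no single vertex holds a positive fraction of the edges. The condensate in Corollary~\ref{cor:after} is of the opposite kind: every fixed vertex holds a positive fraction, and these fractions add up to the whole condensate.

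\item We keep $p$ fixed while the network grows. The cross-over question of \cite{OS} can also be posed with an exponent that decreases during growth, such as $p=1+c/\log n$ at size $n$. Balancing growth rates suggests that, for $b=m$, the transition is then continuous and occurs at $c=\log2$. We have not proved this. The embedding no longer has independent bins in that setting.

\item If each new vertex must choose $m\ge2$ \emph{distinct} neighbors, no vertex can hold more than a fraction $1/m$ of the edges, so \eqref{eq:gibbs} must change. We expect the threshold \eqref{eq:area} to stay the same. It would also be useful to have a rate of convergence in Theorem~\ref{thm:main}, since in applications $p-1$ is small but fixed.
\end{itemize}

\end{document}
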